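\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\swap}{\mathsf{Swap}}
\newcommand{\core}{\mathsf{SwapCore}}
\newcommand{\greedy}{\mathsf{Greedy}}

\title{Optimal Randomized Composable Core-sets for\\
Coverage and Matroid Rank Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A randomized composable core-set handles a large optimization problem by
splitting the input at random, keeping a few items from every piece, and
optimizing over what was kept. For monotone submodular maximization with a
cardinality constraint $k$, Mirrokni and Zadimoghaddam (STOC 2015) showed that
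this scheme can preserve nearly a $2-\sqrt2\approx0.585$ fraction of the
optimum. Using coverage instances, they also showed that the greedy algorithm
does no better and that no algorithm exceeds $1-1/e$. They asked whether
$1-1/e$ can be reached.

We reach it for all coverage functions and, more generally, for all nonnegative
sums of matroid rank functions. These classes contain the facility location and
influence maximization objectives. Our $(1-1/e-\epsilon)$-approximate core-set
has $k\cdot\mathrm{poly}(1/\epsilon)$ items and is computed in polynomial time.
It works for any number of machines and sends every item to one machine only.
For coverage functions it needs just a value oracle.

We then determine what two rounds can achieve for these functions when the final
optimization must also run in polynomial time. The threshold is
\[
\rho^*=1-\Big(1-\frac1e\Big)e^{-(e-2)/(e-1)}\approx0.5838 .
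\]
We give a $(\rho^*-\epsilon)$-approximation, improving on $0.545$. Unless
$\mathrm{NP}\subseteq\mathrm{BPP}$, no two-round algorithm with sublinear
communication achieves $\rho^*+\epsilon$ for maximum coverage, whatever its
messages contain.
\end{abstract}

\section{Introduction}
When a data set is too large for one machine, the simplest way to optimize over
it is to let every machine summarize its own share, and then to solve the
problem on the summaries. For maximum coverage, a worst-case split of the data
rules out any constant factor for small summaries made of input
items~\cite{IMMM14}. A random split is much more
favorable~\cite{MKSK13,MZ15,BENW15}, and Mirrokni and
Zadimoghaddam~\cite{MZ15} formalized it through \emph{randomized composable
core-sets}. They placed the best achievable factor between $2-\sqrt2$ and
$1-1/e$, and their first open problem asks whether the upper end is attainable.

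This paper closes the gap for coverage functions, on which the hardness results
of~\cite{MZ15} are built, and for the larger class of matroid rank sums. It also
finds the exact cost of requiring the whole computation to be efficient. We
start with the definitions.

\subsection{Preliminaries}\label{sec:prelim}
{\bf\noindent Objective Functions.}
Let $\N$ be a set of $n$ items and let $1\le k\le n$. For a function
$f:2^\N\to\mathbb R_{\ge0}$, put
$f_k(S)=\max\{f(S'):S'\subseteq S,\ |S'|\le k\}$. The goal is to find at most
$k$ items whose value is close to $\opt=f_k(\N)$.

We call $f$ a \emph{matroid rank sum} if $f=\sum_i\alpha_ir_i$, where
$\alpha_i\ge0$ and each $r_i$ is the rank function of a matroid on $\N$. Such
functions are monotone and submodular. A \emph{coverage function} is the special
case in which all the matroids have rank one. Equivalently, each item is a
subset of a weighted universe, and $f(S)$ is the weight of the union of $S$. Our
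algorithms work in either of two settings:
\begin{enumerate}
\item[(i)] $f$ is a coverage function given by a value oracle. The universe is
not revealed and may be exponentially large.
\item[(ii)] $f$ is a matroid rank sum given by its coefficients and by
independence oracles. The number of terms counts toward the input size.
\end{enumerate}
A machine evaluates oracles only on items that it holds.

{\bf\noindent Randomized Composable Core-sets.}
A \emph{random clustering with multiplicity $C$} sends every item, independently,
to $C$ random machines out of $m$. Machine $i$ receives the set $T_i$. For $C=1$
this is a uniformly random partition.

\begin{definition}[\cite{MZ15}]
Let $\alg$ map each $T\subseteq\N$ to a subset of $T$ with at most $k'$ items.
It is an \emph{$\alpha$-approximate randomized composable core-set} of size $k'$
and multiplicity $C$ if
\[
\E\big[f_k(\alg(T_1)\cup\dots\cup\alg(T_m))\big]\ge\alpha\cdot\opt .
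\]
\end{definition}
We let $\alg$ use private coins, which are included in the expectation. The
union of the outputs is called the \emph{pool}.

{\bf\noindent Two-round Algorithms.}
In the first round the machines compute their summaries. In the second round a
coordinator receives the summaries and selects $k$ items. A coordinator that
searches the pool exhaustively attains the core-set factor $\alpha$. The factor
attained when every party runs in polynomial time is the \emph{distributed
approximation factor}.

\subsection{Applications and Motivations}
With $m=\lceil\sqrt{n/k}\rceil$ machines, a core-set of size $O(k)$ yields a
two-round MapReduce algorithm in which a machine holds $O(\sqrt{nk})$ items in
expectation~\cite{MZ15}. Multiplicity one is the most useful case, because the
data need not be duplicated.

Many objectives that are run in this way are coverage functions in disguise.
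Examples are:
\begin{itemize}
\item facility location, $f(S)=\sum_u\max_{v\in S}s_{uv}$ with $s_{uv}\ge0$,
which includes exemplar-based clustering~\cite{MKSK13};
\item influence in the independent cascade and linear threshold
models~\cite{KKT03};
\item feature-based objectives such as $\sum_u\sqrt{a_u(S)}$ and
$\sum_u\log(1+a_u(S))$ for nonnegative additive $a_u$. These are nonnegative
mixtures of the coverage functions $1-e^{-ta_u(S)}$.
\end{itemize}
Matroid rank sums also contain weighted matroid rank
functions~\cite{CCPV07,DRY11}, and multi-coverage objectives in which the reward
of an element is concave in the number of times it is covered.

\subsection{Our Contributions}
\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|c|}
\hline
Result & Size & Multiplicity & Core-set factor & Distributed factor\\ \hline\hline
Greedy~\cite{MZ15} & $k$ & $1$ & $1/3$ & $0.27$\\
Greedy~\cite{BENW15} & $k$ & $1$ & & $0.316$\\
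Greedy~\cite{MZ15} & $O(k)$ & large constant & $0.585$ & $0.545$\\ \hline
Theorems~\ref{thm:core} and~\ref{thm:dist} & $O(k/\epsilon^7)$ & $1$
 & $1-1/e-\epsilon$ & $\rho^*-\epsilon$\\
Theorem~\ref{thm:core} & $O(k^8)$ & $1$ & $1-1/e$ & \\ \hline\hline
Hardness~\cite{MZ15} & $\mathrm{poly}(k)$ & any constant & $1-1/e+\epsilon$ & \\
Hardness, Theorem~\ref{thm:hard} & any sublinear message & any constant
 & & $\rho^*+\epsilon$\\ \hline
\end{tabular}
\caption{Results for coverage functions and matroid rank sums, with
$\rho^*\approx0.5838$. The first three rows hold for all monotone submodular
functions, the third for large $k$ and $m$. The last row assumes
$\mathrm{NP}\not\subseteq\mathrm{BPP}$.}\label{tab}
\end{table}

Table~\ref{tab} lists the results. The main one is a
$(1-1/e-\epsilon)$-approximate core-set of size $O(k/\epsilon^7)$ and
multiplicity one (Theorem~\ref{thm:core}). With size $O(k^8)$ the loss of
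$\epsilon$ disappears. The factor is optimal: for $k\ge8/\epsilon$ and
$C\le\sqrt{\epsilon m/4k}$, no core-set of size $\epsilon(1-\epsilon)n/(8Cm)$
beats $1-1/e+\epsilon$ on coverage instances~\cite[Theorem~3.3]{MZ15}. The
greedy algorithm cannot give this result, since it stays at $2-\sqrt2$ on
coverage instances however many items it returns~\cite[Theorem~4.8]{MZ15}.

Our machines run a local search on a potential that gives a universe element of
fractional load $z$ the price $e^{-z}$. The difficulty is that a machine has to
discard items without knowing what the other machines will contribute. If one of
their items covers an element, then the amount $ze^{-z}$ that the machine has
invested in that element is wasted. However, $ze^{-z}\le1/e$, and the element is
now covered with certainty, whereas the target was only $1-1/e$. The surplus
pays for the waste. For matroids, the principal partition supplies a substitute
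for the universe elements. To avoid duplicating the data, each machine splits
its own items at random and tests every item against all the resulting parts.

Next, we show that the same core-set gives a distributed approximation factor of
$\rho^*-\epsilon$ (Theorem~\ref{thm:dist}), and that this is optimal
(Theorem~\ref{thm:hard}). The hardness holds for explicitly given, unweighted
maximum coverage, and it allows shared randomness and arbitrary messages. So
limited communication alone permits $1-1/e$, as does polynomial time
alone~\cite{NWF78,Feige98}, while the two restrictions together permit exactly
$\rho^*$.

The question in~\cite{MZ15} was posed for all monotone submodular functions. Our
algorithms use the matroid structure, and we make no claim for functions outside
the two settings above.

\subsection{Other Related Work}
{\bf\noindent Submodular Maximization in MapReduce and Streams:}
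Mirzasoleiman et al.~\cite{MKSK13} proposed running $\greedy$ in two rounds, and
Barbosa et al.~\cite{BENW15} proved the factor $(1-1/e)/2$ under a random
partition. Liu and Vondr\'ak~\cite{LV19} obtain $1/2-\epsilon$ in two rounds
using a random partition and a shared sample. The factor $1-1/e-\epsilon$ is
attained in $O(1/\epsilon)$ rounds in~\cite{BENW16,LV19}. It is also attained in
one pass over a random-order stream~\cite{ASS19,LRVZ21}, but those algorithms
carry their state from each part of the input to the next. For explicit coverage
instances, Bateni et al.~\cite{BEM18} obtain $1-1/e-\epsilon$ with a sketch
whose size is near-linear in the number of sets. Assadi and Khanna~\cite{AK18}
study the number of rounds needed under worst-case partitions.

{\bf\noindent Techniques:}
Two ideas come from~\cite{MZ15}. One is to classify the optimal items by whether
a reference sample would select them. The other is to complete a subset of one
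machine's output greedily in the second round. For coverage, our potential is
the Poisson relaxation of Dughmi, Roughgarden and Yan~\cite{DRY11}, and local
search on an auxiliary coverage potential goes back to Filmus and
Ward~\cite{FW12}. Huang and Sellier~\cite{HS24} use principal partitions to
sparsify matroid intersection. Our size bound is an instance of the sampling
lemma of~\cite{GW01}; see also~\cite{KMVV13}. The last step of our hardness
proof is the iteration argument of~\cite{Feige98,GK99}.

Solutions that stay good after an unknown set is added are also central to
consistent submodular maximization~\cite{DFLNSZ25,FZT26}, and the coverage case
of Lemma~\ref{lem:price} is in the spirit of that work. There, too, coverage
admits a better factor than general submodular functions~\cite{DFLNSZ25}, and
$2-\sqrt2$ appears as a barrier~\cite{FZT26}. That model limits changes to the
solution and does not limit communication.

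\subsection{More Notation}\label{sec:notation}
Fix an optimal solution $O$, an integer $L\ge10$, and
\[
\epsilon=1/L,\qquad q=e^{-1/L}.
\]
We write $x_+=\max\{x,0\}$. We work with multisets $Y$ of items. Copies of the
same item are parallel elements in every matroid, and $|Y|$ counts copies. The
multiset $Y+v$ has one more copy of $v$, and $Y-y$ lacks the copy $y$. For a
function $g$ on multisets, $g(v\mid Y)=g(Y+v)-g(Y)$. We also add a dummy item
$\bot$, which is a loop in every matroid and is dropped from all outputs.

Let $r$ be a matroid rank function and $Y$ a multiset. For real $t>0$ define
\[
\phi_t(X)=t\,r(X)+|Y\setminus X|\quad(X\subseteq Y),\qquad
h_t(Y)=\min_{X\subseteq Y}\phi_t(X).
\]
We use two classical facts.

\emph{Matroid union}~\cite[Chapter~42]{Sch03}. For an integer $t\ge1$, $h_t(Y)$
is the largest number of copies in $Y$ that can be split into $t$ independent
sets. The function $h_t$ is a matroid rank function on copies, and it can be
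evaluated in polynomial time.

\emph{Principal partition}~\cite[Section~7.2]{Fuj05}. There are a chain
$X_0\subsetneq X_1\subsetneq\dots\subsetneq X_s=Y$, where $X_0$ consists of the
loops in $Y$, and numbers $\infty=\ell_0>\ell_1>\dots>\ell_s>\ell_{s+1}=0$ with
two properties. For $1\le j\le s$, the sets $X_{j-1}$ and $X_j$ are the smallest
and the largest minimizer of $\phi_{\ell_j}$. For $0\le j\le s$ and
$\ell_{j+1}<t<\ell_j$, the set $X_j$ is the only minimizer of $\phi_t$.

\begin{definition}
The \emph{potential} of a matroid rank function $r$ is
\[
\Phi_r(Y)=\sum_{t=1}^\infty c_t\,h_t(Y),\qquad c_t=(1-q)^2q^{t-1}.
\]
The potential of $f=\sum_i\alpha_ir_i$ is $\Phi=\sum_i\alpha_i\Phi_{r_i}$.
\end{definition}
The function $\Phi$ is monotone and submodular on copies, and
$\Phi(\emptyset)=0$. For integers $j\ge0$,
\begin{equation}\label{eq:coef}
\sum_{t>j}c_t=(1-q)q^j,\qquad\sum_{t\ge1}c_t\min\{t,j\}=1-q^j .
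\end{equation}

In setting (ii), $\Phi(Y)$ can be computed to any precision, since $h_t(Y)$ is
constant for $t\ge|Y|$. In setting (i), an element covered by $j$ copies has
$h_t=\min\{t,j\}$. By \eqref{eq:coef}, $\Phi(Y)$ is then the expected $f$ value
of a subset that keeps each copy independently with probability $1-q$. When
$|Y|\le Lk$, all such values lie in $[0,L\cdot\opt]$, so Hoeffding's inequality
applies to their empirical mean. In both settings we can therefore compute in
polynomial time an estimate $\hat\Phi(Y)$ such that
\begin{equation}\label{eq:accurate}
|\hat\Phi(Y)-\Phi(Y)|\le\opt/(L^2k),
\end{equation}
except with any desired inverse-polynomial probability. A \emph{table} holds one
independent estimate for each multiset. An entry is generated when it is first
needed and is reused afterwards.

\section{Optimal Randomized Core-sets}\label{sec:core}
In this section we present the core-set and prove that it attains $1-1/e$.
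Subsection~\ref{sec:dist} then derives its distributed approximation factor.

The subroutine $\swap$ runs one local search for each budget in
\[
\mathcal K=\{\lceil(1+\epsilon)^i\rceil:i\ge0\}\cap[1,k].
\]
For each integer $1\le j\le k$ there is a $b\in\mathcal K$ with
$b\le j\le(1+\epsilon)b$. Also,
$\sum_{b\in\mathcal K}b\le2k(1+\epsilon)/\epsilon\le3Lk$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
{\bf Algorithm $\swap(T)$}, with a table $\hat\Phi$. For every $b\in\mathcal K$:
\begin{enumerate}
\item Let $Y^b_0$ consist of $Lb$ copies of $\bot$.
\item For $t=0,\dots,L^2b-1$, choose $y\in Y^b_t$ and $v\in T\cup\{\bot\}$ to
maximize $\hat\Phi(Y^b_t-y+v)$, and set $Y^b_{t+1}=Y^b_t-y+v$. Break ties by a
fixed total order on pairs of items.
\end{enumerate}
Return all items that were ever inserted, for any budget.
\end{minipage}}
\end{center}
The output has at most $K=3L^3k$ items. Because ties are broken by a fixed
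order, the subroutine is \emph{consistent}: if $v\notin\swap(T\cup\{v\})$, then
the runs on $T\cup\{v\}$ and on $T$, with the same table, make the same swaps.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
{\bf Algorithm $\core(T_i)$}, run by machine $i$.
\begin{enumerate}
\item Put each item of $T_i$ independently and uniformly into one of $L$
\emph{parts}. Part $\pi$ has item set $S_\pi$ and its own independent table.
Let $\swap_\pi$ denote $\swap$ with that table.
\item Say that $\pi$ \emph{wants} an item $v$ if
$v\in\swap_\pi(S_\pi\cup\{v\})$. Compute
$W_\pi=\{v\in T_i:\pi\text{ wants }v\}$.
\item For every part $\pi$, output $\swap_\pi(S_\pi)$. Output $W_\pi$ as well if
$|W_\pi|\le2L^3K$.
\end{enumerate}
\end{minipage}}
\end{center}
The algorithm runs in polynomial time and outputs at most
$LK+2L^4K\le9k/\epsilon^7$ items.

\begin{theorem}\label{thm:core}
In settings (i) and (ii), for all $m$ and $k$, algorithm $\core$ is a randomized
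composable core-set of multiplicity $1$ and size $9k/\epsilon^7$ with
approximation factor at least
\[
1-\frac1e+\frac1{55k}-13\epsilon .
\]
In particular, $L=715k$ gives the factor $1-1/e$ with size $O(k^8)$.
\end{theorem}

\begin{proof}
We prove a parametrized bound, which will be used again in
Subsection~\ref{sec:dist}. Let
\[
\psi(z)=1-e^{-z-z^2/(2k)} .
\]
Call a triple $(\gamma,\lambda,\rho)\in(0,1]^3$ \emph{admissible} if
$\rho\le\lambda$ and, for all $z\ge0$,
\begin{align}
\psi(z)-(\rho-\lambda e^{-z})_+&\ge\lambda ze^{-z},\label{eq:A1}\\
\gamma-\rho+(1-\gamma)\psi(z)&\ge\lambda ze^{-z}.\label{eq:A2}
\end{align}
Setting $z=0$ in \eqref{eq:A2} shows that $\rho\le\gamma$.

The proof rests on three lemmas. The first says that a sample from $Y$ can
replace any set $B$ that has small marginal potential. It holds for every set
$A$ of additional items, although $\Phi$ does not depend on $A$.

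\begin{lemma}\label{lem:price}
Let $1\le b\le k$ and $|Y|=Lb$. Let $R$ be the set of items obtained from $b$
independent uniform draws from $Y$. Then $\Phi(Y)\le\E f(R)\le\opt$. Moreover,
for all $A,B\subseteq\N$ and every admissible triple,
\[
\gamma\,\E f(A\cup R)+(1-\gamma)\,\E f(R)\ \ge\
\rho\,f(A\cup B)-\lambda\,(G/q-qD),
\]
where $G=L\sum_{v\in B}\Phi(v\mid Y)$ and $D=\sum_{y\in Y}\Phi(y\mid Y-y)$.
\end{lemma}

Let $\pi^*$ be the first part of machine $1$. For the analysis, the definition
of ``wants'' applies to all items of $\N$. Split $O$ into three sets:
\begin{itemize}
\item $A$, the items that $\pi^*$ wants and that are in the pool;
\item $B$, the items that $\pi^*$ does not want;
\item the \emph{lost} items, which $\pi^*$ wants but which are not in the pool.
\end{itemize}

\begin{lemma}\label{lem:lost}
Each item of $O$ is lost with probability at most $2\epsilon$. Consequently,
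$\E f(A\cup B)\ge(1-2\epsilon)\opt$.
\end{lemma}

Let $\mathcal E$ be the event that \eqref{eq:accurate} holds for all table
entries read in the runs $\swap_{\pi^*}(S_{\pi^*}\cup\{o\})$ with $o\in O$.
These runs read at most $k\cdot K\cdot Lk\cdot(n+1)$ entries, and each entry is
generated with fresh randomness when it is first read. We choose the failure
probability of an entry small enough that $\Pr[\mathcal E]\ge1-\epsilon$.

\begin{lemma}\label{lem:stable}
Suppose that $\mathcal E$ holds and $B\ne\emptyset$. Then the run
$\swap_{\pi^*}(S_{\pi^*})$ visits a multiset $Y=Y^b_t$ with $b\le|B|$ for which
$G/q-qD\le10\epsilon\cdot\opt$.
\end{lemma}

We first deduce the theorem. If $\mathcal E$ holds and $B\ne\emptyset$, take $Y$
and $b$ from Lemma~\ref{lem:stable}, and draw $R$ from $Y$ as in
Lemma~\ref{lem:price}. Otherwise put $b=0$ and $R=\emptyset$. In both cases
$A\cup R$ lies in the pool and $|A|+b\le k$. On $\mathcal E$, the expectation of
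$\gamma f(A\cup R)+(1-\gamma)f(R)$ over the draws is at least
$\rho f(A\cup B)-10\epsilon\cdot\opt$. For $B\ne\emptyset$ this follows from the
two lemmas, and for $B=\emptyset$ it follows from $\gamma\ge\rho$. By
Lemma~\ref{lem:lost} and $\Pr[\mathcal E]\ge1-\epsilon$, every admissible triple
satisfies
\begin{equation}\label{eq:main}
\E\big[\gamma f(A\cup R)+(1-\gamma)f(R)\big]\ge(\rho-13\epsilon)\,\opt .
\end{equation}

Now take $\gamma=1$, $\lambda=1-1/(20k)$ and $\rho=1-\lambda/e$. Then
$\rho\le\lambda$, and \eqref{eq:A2} is the inequality $ze^{-z}\le1/e$. If
$\rho\le\lambda e^{-z}$, then \eqref{eq:A1} follows from
$\psi(z)\ge1-e^{-z}\ge ze^{-z}$. Otherwise \eqref{eq:A1} reads
\[
e^{-z}\big(e^{-z^2/(2k)}-\lambda\big)+\lambda ze^{-z}\le\lambda/e .
\]
For $z\ge1/2$ the first term is nonpositive, because
$e^{-1/(8k)}\le1-1/(16k)\le\lambda$. For $z<1/2$ the left side is at most
$0.05+0.304\lambda$, which is less than $\lambda/e$ because $\lambda\ge0.95$.
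So the triple is admissible. Since $\rho\ge1-1/e+1/(55k)$, inequality
\eqref{eq:main} gives the theorem. It remains to prove the three lemmas.

\medskip
{\noindent\bf Proof of Lemma~\ref{lem:price}.}
The bound $\E f(R)\le\opt$ holds because $|R|\le k$. The other two inequalities
are linear in the pair $(f,\Phi)$, so we may assume that $f=r$ is a single
matroid rank function.

Take the principal partition of $Y$. For $1\le j\le s$ define
\[
Z_j=X_j\setminus X_{j-1},\qquad w_j=r(X_j)-r(X_{j-1}),\qquad
w'_j=r(A\cup X_j)-r(A\cup X_{j-1}).
\]
Put $z_j=\ell_j/L$, with $z_0=\infty$. Since
$\phi_{\ell_j}(X_{j-1})=\phi_{\ell_j}(X_j)$, we have $|Z_j|=\ell_jw_j$. In
particular $w_j\ge1$ and $z_j\le b$. Submodularity and monotonicity give
\begin{equation}\label{eq:w}
0\le w'_j\le w_j,\qquad
\sum_j(w_j-w'_j)=r(Y)-r(A\cup Y)+r(A)\le r(A).
\end{equation}
For an item $v$, let $\ell(v)=\ell_j$, where $j\ge0$ is the first index such
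that $X_j$ spans $v$. Let $\ell(v)=0$ if $Y$ does not span $v$. Put
$z(v)=\ell(v)/L$.

\emph{Step 1: the value of the sample.} We show that
\begin{equation}\label{eq:sample}
\E\,r(A\cup R)\ge r(A)+\sum_jw'_j\psi(z_j),\qquad
\E\,r(R)\ge\sum_jw_j\psi(z_j).
\end{equation}
The second inequality is the first one for $A=\emptyset$.

Fix $j$. Let $Q_i$ consist of $A$, $X_{j-1}$, and those of the first $i$ draws
that lie in $Z_j$. Put $g_i=r(Q_i\cup X_j)-r(Q_i)$, so that $g_0=w'_j$. Let $X$
be the set of copies in $X_j$ that are spanned by $Q_i$. Since $X_j$ minimizes
$\phi_{\ell_j}$,
\[
|X_j\setminus X|\ge\ell_j\big(r(X_j)-r(X)\big)\ge\ell_j\,g_i .
\]
The last step uses submodularity and the fact that $Q_i$ spans $X$. Every copy
in $X_j\setminus X$ lies in $Z_j$, and drawing it reduces $g_i$ by one. Hence
$\E[g_{i+1}\mid Q_i]\le(1-z_j/b)g_i$, and
\[
\E g_b\le(1-z_j/b)^bw'_j\le(1-\psi(z_j))\,w'_j .
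\]
So the draws in $Z_j$ add at least $w'_j\psi(z_j)$ to the rank of
$A\cup X_{j-1}$ in expectation. By submodularity they add at least as much to
the rank of $A$ together with the draws in $X_{j-1}$. Summing over $j$ proves
\eqref{eq:sample}.

Evaluating $\phi_t$ at its minimizer gives
$h_t(Y)=\sum_jw_j\min\{t,\ell_j\}$. The function
$\ell\mapsto\sum_tc_t\min\{t,\ell\}$ is linear between consecutive integers. By
\eqref{eq:coef} it agrees at the integers with the concave function $1-q^\ell$,
so it is at most $1-q^\ell$. Therefore
$\Phi(Y)\le\sum_jw_j(1-e^{-z_j})\le\E\,r(R)$.

\emph{Step 2: an upper bound on $r(A\cup B)$.}
For $\theta\in(0,\rho)$, let $j(\theta)$ be the largest $j\in\{0,\dots,s\}$ with
$\lambda e^{-z_j}\le\theta$. An item $v$ that is not spanned by $X_{j(\theta)}$
satisfies $\lambda e^{-z(v)}>\theta$. When $z(v)=0$, this uses
$\lambda\ge\rho$. Thus
\[
r(A\cup B)\le r(A)+\sum_{j=1}^{j(\theta)}w'_j
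+\big|\{v\in B:\lambda e^{-z(v)}>\theta\}\big| .
\]
Integrating over $\theta\in(0,\rho)$ gives
\begin{equation}\label{eq:dual}
\rho\,r(A\cup B)\le\rho\,r(A)+\sum_jw'_j(\rho-\lambda e^{-z_j})_+
+\lambda\sum_{v\in B}e^{-z(v)} .
\end{equation}

\emph{Step 3: the marginals of the potential.}
Let $t\ge1$ be an integer, so that $\phi_t$ takes integer values.

Suppose that $t>\ell(v)$. Then no minimizer of $\phi_t$ spans $v$. For every
$X\subseteq Y$, both $\phi_t(X)+1$ and $t\,r(X+v)+|Y\setminus X|$ are therefore
at least $h_t(Y)+1$. These are all the candidates in the minimum that defines
$h_t(Y+v)$, so $h_t(v\mid Y)=1$. By \eqref{eq:coef},
$\Phi(v\mid Y)\ge(1-q)q^{\ell(v)}$. Since $L(1-q)\ge q$, we obtain
\begin{equation}\label{eq:G}
G\ge q\sum_{v\in B}e^{-z(v)} .
\end{equation}

Suppose that $y\in Z_j$ and $t<\ell_j$. Then every minimizer of $\phi_t$
contains $y$. So $\phi_t(X)-1\ge h_t(Y)$ for all $X\subseteq Y-y$, which means
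that $h_t(y\mid Y-y)=0$. For the remaining $t$ this marginal is at most $1$. By
\eqref{eq:coef}, $\Phi(y\mid Y-y)\le(1-q)q^{\ell_j-1}$. Loops have marginal
zero. Using $|Z_j|=Lz_jw_j$ and $L(1-q)\le1$, we obtain
\begin{equation}\label{eq:D}
qD\le\sum_jw_jz_je^{-z_j}.
\end{equation}

\emph{Step 4: combining the bounds.}
By \eqref{eq:sample}, \eqref{eq:dual}, \eqref{eq:w} and $\gamma\ge\rho$,
\begin{align*}
&\gamma\,\E\,r(A\cup R)+(1-\gamma)\,\E\,r(R)-\rho\,r(A\cup B)\\
&\quad\ge\sum_jw'_j\Big[\psi(z_j)-(\rho-\lambda e^{-z_j})_+\Big]
+\sum_j(w_j-w'_j)\Big[\gamma-\rho+(1-\gamma)\psi(z_j)\Big]
-\lambda\sum_{v\in B}e^{-z(v)} .
\end{align*}
By \eqref{eq:A1} and \eqref{eq:A2}, each bracket is at least
$\lambda z_je^{-z_j}$. By \eqref{eq:G} and \eqref{eq:D}, the right side is then
at least $\lambda(qD-G/q)$.

\medskip
{\noindent\bf Proof of Lemma~\ref{lem:lost}.}
There are $mL$ parts in total, and each item lies in a uniformly random one,
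independently of the other items. Whether $\pi$ wants $v$ is determined by
$S_\pi\setminus\{v\}$ and the table of $\pi$. For a fixed item $v$, the events
``$\pi$ wants $v$'' are therefore exchangeable over $\pi$, and they are jointly
independent of the location of $v$.

Fix $o\in O$, and condition on $o$ lying in part $\pi_0$ of machine $i$. If
$\pi_0=\pi^*$ and $\pi^*$ wants $o$, then $o$ is output, so $o$ is not lost.
Assume that $\pi_0\ne\pi^*$, and let $\Pi$ be the set of the other $L-1$ parts
of machine $i$. If $o$ is lost, then one of two events occurs.

The first event is that $\pi^*$ wants $o$ and no part in $\Pi$ does. This is
impossible if $\pi^*\in\Pi$. Otherwise it says that $\pi^*$ is the only one of
$L$ exchangeable parts that wants $o$, which has probability at most $1/L$.

The second event is that $|W_\pi|>2L^3K$ for some $\pi\in\Pi$. For an item
$v\ne o$, the independence above still holds under our conditioning. Hence
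\[
\Pr[v\in W_\pi]=L\cdot\Pr[v\in S_\pi\text{ and $\pi$ wants $v$}]
=L\cdot\Pr[v\in\swap_\pi(S_\pi)] .
\]
Summing over $v$ gives $\E|W_\pi|\le1+LK\le2LK$. By Markov's inequality and a
union bound over $\Pi$, the second event has probability at most $1/L$.

Finally, order $O$ arbitrarily and let $\delta_o$ be the marginal $f$ value of
$o$ with respect to its predecessors. The numbers $\delta_o$ are nonnegative,
are not random, and sum to $\opt$. Submodularity gives
$f(A\cup B)\ge\sum_{o\in A\cup B}\delta_o$. Taking expectations proves the
second statement.

\medskip
{\noindent\bf Proof of Lemma~\ref{lem:stable}.}
Choose $b\in\mathcal K$ with $b\le|B|\le(1+\epsilon)b$, and consider the search
with this budget. By Lemma~\ref{lem:price}, the $L^2b$ increments
$\Phi(Y^b_{t+1})-\Phi(Y^b_t)$ sum to at most $\opt$. Choose $t$ for which the
increment is at most $\opt/(L^2b)$, and put $Y=Y^b_t$.

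Let $o\in B$ and $y\in Y$. By consistency, the run on $S_{\pi^*}\cup\{o\}$ also
moves from $Y$ to $Y^b_{t+1}$. Hence
$\hat\Phi(Y-y+o)\le\hat\Phi(Y^b_{t+1})$. Using submodularity and then
\eqref{eq:accurate},
\[
\Phi(o\mid Y)-\Phi(y\mid Y-y)\le\Phi(Y-y+o)-\Phi(Y)\le\frac{3\,\opt}{L^2b}.
\]
Average over the $Lb$ copies $y$, sum over $o\in B$, and multiply by $L$. This
gives $G\le(1+\epsilon)(D+3\epsilon\cdot\opt)$. Submodularity also gives
$D\le\Phi(Y)\le\opt$, so $G\le D+7\epsilon\cdot\opt$. Since $\epsilon\le1/10$,
\[
G/q-qD\le(e^\epsilon-e^{-\epsilon})D+7\epsilon e^\epsilon\,\opt
\le10\epsilon\cdot\opt .
\]
This proves the last lemma, and with it the theorem.
\end{proof}

\subsection{The Distributed Approximation Factor}\label{sec:dist}
The coordinator does not know $A$, and it cannot search the pool exhaustively in
polynomial time. It can, however, try every multiset that $\pi^*$ visited and
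let $\greedy$ stand in for $A$. Recall that $\greedy$ repeatedly adds an item of
largest marginal value.

Along with its core-set, machine $1$ sends the list of at most $K$ swaps made by
$\swap_{\pi^*}(S_{\pi^*})$. For every multiset $Y^b_t$ of this run, the
coordinator forms a set $R$ from $b$ independent uniform draws. It then extends
$R$ by $k-b$ steps of $\greedy$ on the pool. It also runs $\greedy$ from the
empty set for $k$ steps, and returns the best of all these candidates.

\begin{theorem}\label{thm:dist}
In settings (i) and (ii), this two-round algorithm runs in polynomial time and
returns at most $k$ items of expected value at least
$(\rho^*-13\epsilon)\,\opt$.
\end{theorem}

\begin{proof}
Let $\gamma=1-1/e$. Consider the candidate that starts from the set $R$ in
\eqref{eq:main}. The multiset behind $R$ is determined before the coordinator
makes its draws. The set $A$ lies in the pool and has at most $k-b$ items. Apply
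the guarantee of $\greedy$~\cite{NWF78} to the monotone submodular function
$S\mapsto f(R\cup S)-f(R)$. It shows that the candidate has value at least
$\gamma f(A\cup R)+(1-\gamma)f(R)$.

By \eqref{eq:main}, it suffices to check that $(\gamma,\gamma,\rho^*)$ is
admissible. We have $\rho^*\le\gamma$. The function
$e^{-z}(1-\gamma+\gamma z)$ attains its maximum at
$z=2-1/\gamma=(e-2)/(e-1)$, where it equals $1-\rho^*$. So for all $z\ge0$,
\[
1-\rho^*-(1-\gamma)e^{-z}\ge\gamma ze^{-z}.
\]
Since $\psi(z)\ge1-e^{-z}$, this implies \eqref{eq:A2}. It also implies
\eqref{eq:A1} when $\rho^*>\gamma e^{-z}$. In the remaining case, \eqref{eq:A1}
follows from $1-e^{-z}\ge ze^{-z}$.
\end{proof}

\section{Hardness Results for Two-round Algorithms}\label{sec:hard}
We now show that $\rho^*$ cannot be improved, even by algorithms that do not use
core-sets. An instance of maximum coverage consists of $k$ and of $n$ subsets of
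an unweighted universe $U$. The subsets carry the \emph{names} $1,\dots,n$.

\begin{definition}\label{def:sub}
A \emph{two-round algorithm} assigns the names to at most $n$ machines by a
randomized rule that ignores the contents of the sets. A name may go to several
machines. Each machine sees the names and contents of its sets and sends the
coordinator a bit string of prescribed length. The coordinator outputs at most
$k$ names. All parties know $n$, $k$ and $U$, and they may share random coins.

Let $\Lambda$ be the total length of the messages. Let $\kappa$ be the
probability that two uniformly random distinct names lie on a common machine.
The algorithm is \emph{sublinear} if, for some constant $\delta>0$,
\[
\max\{\kappa,\ \Lambda/n\}=O\big(n^{-\delta}(k|U|)^{1/\delta}\big).
\]
\end{definition}
A random clustering has $\kappa\le C^2/m$. So the definition includes every
core-set of size $\mathrm{poly}(k)$ and constant multiplicity on
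$m=\lceil\sqrt{n/k}\rceil$ machines, and in particular the algorithm of
Theorem~\ref{thm:dist}. It also allows a sample of $O(\sqrt{nk})$ sets to be
sent to all machines, as in~\cite{LV19}.

We use the following theorem of Dinur and Steurer~\cite{DS14}. For every
$\alpha>0$, it is NP-hard to approximate minimum set cover on a universe $V$
within the factor $(1-\alpha)\ln|V|$.

\begin{theorem}\label{thm:hard}
Let $\eta>0$ be a constant. Suppose that a polynomial-time sublinear two-round
algorithm covers at least $(\rho^*+\eta)\,\opt$ elements in expectation on every
instance of maximum coverage. Then $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{theorem}

\begin{proof}
We place a set cover instance on a random portion of the universe. The rest of
the universe can be covered perfectly, but the sets that do so look like random
sets to the machines that hold them. The algorithm can then exceed $\rho^*$ only
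by doing too well on the set cover instance.

Let $\mathcal S$ be a family of subsets of a nonempty set $V$, and suppose that
$V$ can be covered by $k_1$ of them. Assume that $k_1$ exceeds a large constant
$k_0$, which depends only on $\eta$ and the algorithm. Put
\[
p=\frac1{e-1},\qquad k_2=\Big\lceil\frac{1-p}{p^2}\,k_1\Big\rceil,\qquad
k=k_1+k_2,\qquad\beta=\frac{1-p}{k_2}.
\]
Then $k\le3k_1$ and $\beta k_1=p^2-O(1/k_1)$. Let $\nu=|V|+|\mathcal S|+k$, and
take $|U|=\nu^2$ and $n=\nu^c$. We choose the integer constant $c\ge6$ so large
that $\kappa$ and $\Lambda/n$ are $O(\nu^{-6})$. This is possible because
$k|U|\le\nu^3$.

Give every element of $U$ an independent random label. With probability $p$ the
label is a uniform element of $V$. Otherwise it is a uniform element of
$\{1,\dots,k_2\}$, which we take to be disjoint from $V$. The instance has three
kinds of sets:
\begin{itemize}
\item for each $S\in\mathcal S$, an \emph{embedded} set, consisting of the
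elements whose label is in $S$;
\item for each $1\le j\le k_2$, a \emph{planted} set, consisting of the elements
with label $j$;
\item \emph{decoys}, which fill the remaining places. Each decoy contains every
element independently with probability $\beta$.
\end{itemize}
Names are assigned by a uniformly random bijection. There are at most $\nu$
embedded and planted sets, and we call these sets \emph{rare}. The planted sets
and $k_1$ embedded sets cover $U$, so $\opt=|U|$. A single planted set has the
same distribution as a decoy. The instance can be sampled in polynomial time,
up to an exponentially small statistical error from rounding $p$, which we
ignore.

\begin{lemma}\label{lem:hide}
With probability $1-O(\nu^{-2})$, the output contains no planted set.
\end{lemma}

\begin{proof}
Fix a planted set and let $J$ be its name. Condition on all coins of the
algorithm, which fixes the assignment of names to machines. Condition also on
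the names of the other rare sets. Call a machine \emph{exposed} if it holds one
of those names. Among the remaining names, let $I$ be the set of those that lie
on no exposed machine.

Averaged over this conditioning, $\Pr[J\notin I]\le\nu\kappa$. Since $J$ is
uniform on the remaining names, the probability that $I$ contains fewer than
half of them is at most $2\nu\kappa$. Outside an event of probability
$3\nu\kappa$, we therefore have $J\in I$ and $|I|\ge n/4$. Condition on this
case, and on the contents of all decoys whose names are outside $I$.

Let $F_i$ be the set with name $i\in I$. Now $J$ is uniform on $I$. The sets
$F_i$ are independent, each is distributed as a decoy, and together they are
independent of $J$. The tuple $M$ of messages from unexposed machines is a
function of $(F_i)_{i\in I}$. The messages from exposed machines are a function
of the labels. Given $F_J$, the labels are independent of $J$ and of the decoys.
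Hence the output can be generated from $(M,F_J)$ and independent randomness.

Compare the law of $(J,M,F_J)$ with the law of $(J,M,F)$, where $F$ is a fresh
decoy. The Kullback--Leibler divergence of the first from the second is
\[
\frac1{|I|}\sum_{i\in I}\mathrm{I}(M;F_i)\le\frac{\mathrm H(M)}{|I|}
\le\frac\Lambda{|I|},
\]
where the first inequality uses the independence of the $F_i$. Under the second
law the output is independent of $J$, so it contains $J$ with probability at
most $k/|I|$. By Pinsker's inequality, the true probability that $J$ is output
is at most
\[
3\nu\kappa+\frac{4k}n+\sqrt{\frac{2\Lambda}n}=O(\nu^{-3}).
\]
A union bound over the planted sets completes the proof.
\end{proof}

\begin{lemma}\label{lem:extract}
With probability at least $\eta/3$, the embedded sets in the output correspond
to $\theta k_1$ members of $\mathcal S$, for some $\theta\le3$, that leave at
most a fraction $e^{-\theta}-\eta/4$ of $V$ uncovered.
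\end{lemma}

\begin{proof}
Consider a fixed collection of at most $k$ sets, none of them planted. Suppose
that it has $d$ decoys, and that its embedded sets correspond to a subfamily
covering a fraction $\sigma$ of $V$. Every element of $U$ is left uncovered
independently with probability $(1-\beta)^d(1-p\sigma)$. There are at most
$(n+1)^k$ collections, and $|U|=\nu^2$. By Hoeffding's inequality and a union
bound, with probability $1-e^{-\Omega(\nu^2)}$ the uncovered fraction of every
collection is within $\eta/8$ of its expectation.

The output covers at least a $\rho^*+\eta/2$ fraction of $U$ with probability at
least $\eta/2$. Combine this with the previous paragraph and
Lemma~\ref{lem:hide}. With probability at least $\eta/3$, the output has no
planted set and its parameters satisfy
\[
(1-\beta)^d(1-p\sigma)\le1-\rho^*-3\eta/8 .
\]
Let $\theta k_1$ be its number of embedded sets. Then $\theta\le3$ and
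$d\le k_2+(1-\theta)k_1$. Define
\[
\zeta=e^{-(1-p)-p^2(1-\theta)} .
\]
We have $(1-\beta)^d\ge\zeta-O(1/k_1)$. For large $k_0$ it follows that
\begin{equation}\label{eq:h1}
\zeta\,(1-p\sigma)\le1-\rho^*-\eta/4 .
\end{equation}

The function $\theta\mapsto\ln(1-p+pe^{-\theta})$ is convex. At $\theta=1$ it
has value $\ln(1-1/e)$ and derivative $-p^2$. It lies above its tangent at that
point, so
\begin{equation}\label{eq:h2}
\zeta\,(1-p+pe^{-\theta})\ge(1-1/e)\,e^{-(1-p)}=1-\rho^* .
\end{equation}
Subtracting \eqref{eq:h1} from \eqref{eq:h2} gives
$\zeta p\,\big(e^{-\theta}-(1-\sigma)\big)\ge\eta/4$. Since $\theta\le3$, we
have $\zeta p\le1$, and the lemma follows.
\end{proof}

We can check in polynomial time whether a subfamily satisfies the conclusion of
Lemma~\ref{lem:extract}. By repeating the simulation, we find such a subfamily
except with exponentially small probability. It reduces the number of uncovered
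elements of $V$ by a factor of at most
\[
e^{-\theta}-\eta/4\le e^{-\theta-\eta/4}\le e^{-(1+\eta/12)\theta}.
\]
Delete the covered elements and repeat. What remains can still be covered by
$k_1$ sets, and every iteration covers at least one new element. Before the last
iteration some element is still uncovered, so the values of $\theta$ in the
earlier iterations sum to at most $\ln|V|/(1+\eta/12)$. The resulting cover has
at most
\[
k_1\Big(\frac{\ln|V|}{1+\eta/12}+3\Big)
\]
sets.

Given an arbitrary set cover instance, search exhaustively for a cover with at
most $k_0$ sets. If there is none, run the above procedure for every larger
$k_1\le|\mathcal S|$, with a polynomial limit on the number of simulations, and
return the smallest cover found. Instances with $|V|$ below a constant are
solved exactly. For some constant $\alpha>0$, this is a randomized
polynomial-time $(1-\alpha)\ln|V|$-approximation. By~\cite{DS14},
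$\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{proof}

\section{Conclusion}
For coverage functions and matroid rank sums, the optimal factor of a randomized
composable core-set is $1-1/e$. The optimal factor of a polynomial-time
sublinear two-round algorithm is $\rho^*$, unless
$\mathrm{NP}\subseteq\mathrm{BPP}$. Both are approached with core-sets of size
$O(k)$ and without duplicating any item. Several questions follow.
\begin{itemize}
\item The analysis needs only a submodular potential that satisfies
Lemma~\ref{lem:price}. Do log-determinant objectives, or sums of budget-additive
functions, have such a potential?
\item For general matroid rank sums we use the individual matroids. Would a
value oracle for their sum be enough?
\item We have not optimized the size $O(k/\epsilon^7)$. What is the best factor
for coverage with size exactly $k$?
\item Our search guesses only the number of optimal items that must be replaced.
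Under a matroid constraint it also matters which items they are. What is the
optimal core-set factor for coverage in that case?
\end{itemize}

\end{document}
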